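# Two-Sided Concave Programming Bounds on the Capacity of 2-D Constraints and Their Rate of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tal and Roth bounded the capacity of a 2-D constraint from above by the value of a concave program, and showed that these bounds converge, without giving a rate. We study a block-periodic form of their program for an arbitrary constraint of finite type. Every dual solution yields a computable quantity, its *leak*, which sharpens the upper bound and, when small, gives a matching lower bound. We then prove a dichotomy that assumes neither symmetry nor mixing: either the error at every scale $N$ is at least $\epsilon_0/N^2$, where $\epsilon_0$ is an absolute constant, or it decays exponentially. The second case holds exactly when some dual solution has a small leak. In that case the Tal–Roth bounds converge exponentially as well, and accuracy $\epsilon$ is reached with $\mathrm{poly}(1/\epsilon)$ variables. Both rates are best possible. Finally, for every $(0,k)$-RLL constraint, the simplest Tal–Roth program converges exponentially on patches of constant height.

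## I. Introduction

Fix a finite alphabet $\Sigma$ and a list of forbidden patterns, each fitting in an $m\times m$ square. A configuration is *legal* if no shift of a forbidden pattern occurs in it. The legal rectangular configurations form a 2-D constraint $\mathbb S$ *of finite type*. The runlength-limited (RLL) constraints and the "no isolated bits" constraint are of this kind. Write $\mathbb S_M$ for the set of legal $M\times M$ configurations, and assume that it is never empty. With natural logarithms, the capacity is
$$\mathsf{cap}=\lim_{M\to\infty}M^{-2}\log|\mathbb S_M|.$$

Tal and Roth [1] maximize an average of conditional entropies over the stationary distributions on a finite patch. Their main theorem states that the maximum is at least $\mathsf{cap}$. They also prove convergence as both sides of the patch grow. No computable rate can hold in general, since $\mathsf{cap}$ may be uncomputable [2].

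Rates are known for other methods, under additional hypotheses. Symmetric nearest-neighbor constraints have two-sided bounds with error $O(1/N)$ at scale $N$ [3]–[5]. Under spatial mixing there are exponentially convergent approximations [6]–[10]. The result closest to ours is due to Scalet et al. [11]. It concerns the Markov entropy decomposition [12], a relative of the Tal–Roth program for finite spin systems, and gives exponential convergence when the effective interactions decay exponentially.

We make no such hypothesis. We show that a dual solution estimates its own error (Theorem 3). Our main result, Theorem 4, is that an error below $\epsilon_0/N^2$ at a single scale forces exponential convergence. This gives a necessary and sufficient condition, which a finite computation confirms whenever it holds. The condition covers the strongly mixing constraints that have a blank symbol, and also constraints with no mixing at all.

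The dichotomy is proved for the programs of Section II, which relax those of [1]. Hence the exponential upper estimate transfers to [1], but we do not claim the $\epsilon_0/N^2$ lower estimate for all the programs considered there. We treat only constraints of finite type. The constant $\epsilon_0$ is very small, and we offer no new numerical values.

Several of our tools are borrowed. We use the Lovász local lemma [13] and a cluster expansion in its regime (see [14], [15] for recent uses in counting). Ratios of partition functions are used as in Gamarnik and Katz [6]. Finite-size criteria go back to Dobrushin and Shlosman [16], and summing out blocks one color at a time is an idea from Olivieri and Picco [17].

Section II defines the program and Section III finds its dual. Section IV derives the two-sided bound, and Section V proves the dichotomy. Section VI shows that the rates are sharp and discusses mixing constraints, with one proof deferred to the Appendix.

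## II. Notation

### A. Index sets and configurations

Elements of $\mathbb Z^2$ are called sites, and distances are in the maximum norm. Let $\mathsf B_n=[0,n)^2\cap\mathbb Z^2$. The restriction of a configuration $x$ to an index set $T$ is $x[T]$. For a function $h$ of configurations, let $h^u(x)=h((x_{v+u})_v)$.

### B. Schedules

A *schedule of range* $n\ge m$ is a strict partial order $\prec$ on $\mathbb Z^2$ that is invariant under $n\mathbb Z^2$, and in which comparable sites are at distance at most $n$. Put $A(v)=\{u:u\prec v\}$. An index set $T$ is *closed* if $A(v)\subseteq T$ for all $v\in T$. The closure of $T$ is the smallest closed set containing it, and it lies within distance $n$ of $T$.

### C. The concave program

The patch is $\Lambda=[-n,2n)^2$. A random legal configuration $X$ on $\Lambda$ is *feasible* if its restrictions to any two subsets of $\Lambda$ that differ by a shift in $n\mathbb Z^2$ have the same law, up to that shift. These requirements are linear. Define
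$$\beta(\prec)=\max_{X\text{ feasible}}\ \frac1{n^2}\sum_{v\in\mathsf B_n}H\big(X_v\mid X[A(v)]\big).\tag{1}$$
For $N\ge m$, let $\beta_N$ be the least value of $\beta(\prec)$ over the finitely many schedules of range at most $N$.

To compare (1) with [1], note that $u\prec u+nz$ is impossible, by transitivity and the bound on the range. So the residue classes modulo $n$ can be numbered compatibly with $\prec$. Order the sites by class, and lexicographically within each class. Use the classes as colors, with designated points in $\mathsf B_n$. The resulting Tal–Roth program on $\Lambda$ has more requirements than (1), and it conditions on larger sets. Its value therefore lies between $\mathsf{cap}$ and $\beta(\prec)$.

**Running Example I:** Let $\Sigma=\{0,1\}$ and require adjacent symbols to be equal, so that $\mathsf{cap}=0$. Order each block $nz+\mathsf B_n$ lexicographically, and leave distinct blocks incomparable. Then $\beta(\prec)=(\log2)/n^2$.

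## III. The dual program

Fix a schedule of range $n$. A *sampler* is an $n\mathbb Z^2$-invariant family of strictly positive conditional distributions $q_v(x_v\mid x[A(v)])$. Its *cost* is the function
$$\kappa=-\sum_{v\in\mathsf B_n}\log q_v .$$
A *coboundary* is a sum of terms $h-h^u$, where $u\in n\mathbb Z^2$ and both $h$ and $h^u$ depend only on $x[\Lambda]$. A *certificate of value $U$* consists of a sampler and a coboundary $\partial$ such that
$$\kappa(x)+\partial(x)\le U\quad\text{for every legal }x\text{ on }\Lambda .$$

**Lemma 1.** *The infimum of the values of certificates is $n^2\beta(\prec)$.*

*Proof.* Fix a random legal $X$, and take the infimum of $\mathbb E(\kappa+\partial)$ over samplers and coboundaries. If $X$ is infeasible, the result is $-\infty$. Otherwise it is the sum in (1), since conditional entropy is the infimum of conditional cross-entropy. The expectation is linear in the law of $X$, which ranges over a simplex, and it is convex and continuous in $(q,\partial)$. By the minimax theorem [18], the maximum and the infimum may be exchanged. ∎

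A sampler generates a random configuration on $\mathbb Z^2$, not necessarily legal. Give each site an independent uniform *seed*, and draw $x_v$ from $q_v$ using the seed of $v$. Then $x_v$ depends only on the seeds in $\{v\}\cup A(v)$, and the law on a finite closed set $T$ is $\prod_{v\in T}q_v$. Unless stated otherwise, probabilities below refer to this process.

If $T$ is closed, conditioning the configuration on $x[T]$ is the same as conditioning it on the seeds in $T$. We write $\mathbb E[\,\cdot\mid T]$ for both.

Given a certificate, define
$$f(x)=\begin{cases}e^{\kappa(x)+\partial(x)-U}&\text{if }x[\Lambda]\text{ is legal},\\0&\text{otherwise}.\end{cases}\tag{2}$$
Thus $0\le f\le1$. The *leak* of the certificate is $p=1-\mathbb Ef$. It is a finite sum, and computing it requires no knowledge of $\mathsf{cap}$.

**Running Example II:** Take $n=m$, the empty order, uniform $q_v$, $\partial=0$, and $U=m^2\log|\Sigma|$. The leak is the fraction of $3m\times3m$ arrays that are illegal.

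## IV. Two-sided bounds on the capacity

For $z\in\mathbb Z^2$, we call $f_z=f^{nz}$ *check* $z$. It uses only the seeds in $nz+[-2n,3n)^2$. Distinct checks are *adjacent* if their indexes are at distance at most $4$. Each check is adjacent to $80$ others, and nonadjacent checks use disjoint sets of seeds. For a finite set $R$ of checks, put
$$F_R=\prod_{z\in R}f_z,\qquad Z(R)=\mathbb EF_R .$$
We need the following form of the local lemma.

**Lemma 2.** *If $p\le1/320$, then $Z(R\cup\{z\})\ge(1-2p)Z(R)$.*

*Proof.* Use induction on $|R|$, and assume that $z\notin R$. Obtain $R'$ from $R$ by deleting the checks adjacent to $z$. Then
$$\mathbb E[(1-f_z)F_R]\le pZ(R')\le p(1-2p)^{-80}Z(R)\le2pZ(R).\qquad∎$$

**Theorem 3.** *Every certificate of range $n$, value $U$ and leak $p$ satisfies*
$$n^2\,\mathsf{cap}\le U+\tfrac1{25}\log(1-p).$$
*If $p\le1/320$, then also*
$$n^2\,\mathsf{cap}\ge U+\log(1-2p).$$

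*Proof.* The patches $\Lambda+nz$, $z\in\mathsf B_L$, cover a square of side $(L+2)n$. Since $n\ge m$, a configuration on this square is legal if and only if it is legal on each patch. In $F_{\mathsf B_L}$ the coboundaries telescope to $O(L)$, and the costs cancel all but $O(L)$ factors of the sampler's law on the closure of the square. Hence $Z(\mathsf B_L)=|\mathbb S_{(L+2)n}|\,e^{-UL^2+O(L)}$, and
$$n^2\,\mathsf{cap}=U+\lim_{L\to\infty}L^{-2}\log Z(\mathsf B_L).\tag{3}$$
The checks in $5\mathbb Z^2$ are independent, so $Z(\mathsf B_L)\le(1-p)^{L^2/25}$. If $p\le 1/320$, Lemma 2 gives $Z(\mathsf B_L)\ge(1-2p)^{L^2}$. ∎

In particular, a small leak determines the error $U-n^2\,\mathsf{cap}$ up to an absolute constant factor.

## V. Asymptotic analysis

**Theorem 4.** *There are absolute constants $\epsilon_0,p_0>0$ such that, for every 2-D constraint of finite type, the following are equivalent.*

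1. *$\beta_N-\mathsf{cap}<\epsilon_0/N^2$ for some $N$.*
2. *Some certificate has leak at most $p_0$.*
3. *There are $C,\gamma>0$ such that $\beta_N-\mathsf{cap}\le Ce^{-\gamma N}$ for all $N$.*

*Moreover, suppose that the certificate in condition 2 has range $n$. Then for every integer $K\ge200$ there is a schedule $\prec'$ of range $60Kn$ with*
$$0\le\beta(\prec')-\mathsf{cap}\le e^{-K},\tag{4}$$
*and $\beta(\prec')$ is the value of a concave program with $|\Sigma|^{O(n^2K)}$ variables.*

The main task is to build a much better sampler from the given one. We group the checks into large tiles, show that conditional partition functions nearly factor, and then sum out the tile boundaries in four rounds. Until the proof of the theorem, fix a certificate with $p\le1/320$ and an integer $K\ge200$.

### A. Tiles and the skeleton

For $j\in\mathbb Z^2$, *tile* $j$ is the index set $Knj+\mathsf B_{Kn}$, and its checks are $R_j=Kj+\mathsf B_K$. For a set $J$ of tiles, let $R_J=\bigcup_{j\in J}R_j$. Each tile has eight neighbors.

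The *skeleton* $T_4$ is the closure of the set of sites within distance $2n$ of a tile other than their own. What remains of tile $j$ is its *face* $\Phi_j$. Checks in $R_j$ use only seeds in $T_4\cup\Phi_j$.

The *core* of $R_j$ is $Kj+[5,K-5)^2$, which omits at most $20K$ checks. A core check uses no seed in the skeleton, and it is adjacent only to checks of its own tile. Let $\zeta>0$ be the value of $Z$ on a core. For finite $J$ and closed $T\subseteq T_4$, define
$$W(J\mid T)=\zeta^{-|J|}\,\mathbb E[F_{R_J}\mid T].$$
Adding the core of a new tile multiplies the expectation by exactly $\zeta$. Adding its other checks can only decrease the expectation, and for $T=\emptyset$ Lemma 2 limits the decrease. Thus
$$W(J\cup\{j\}\mid T)\le W(J\mid T)\le1,\qquad W(J\cup\{j\}\mid\emptyset)\ge e^{-K}\,W(J\mid\emptyset).\tag{5}$$

Number the four classes of $\mathbb Z^2$ modulo $2$, and call the number of the class of $j$ its *type*. Neighbors have different types. Let $I(j)$ be the set of neighbors of $j$ of smaller type. A set $J$ is *hereditary* if $I(j)\subseteq J$ for all $j\in J$.

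Let $V_j$ be the closure of the union of the patches $\Lambda+nz$, over the checks $z$ of tile $j$ and its neighbors. It lies within distance $2n$ of these nine tiles. A function is *$j$-local* if it depends only on $x[V_j]$. Since $V_j$ is closed, conditioning on a closed set preserves $j$-locality.

### B. Approximate factorization

**Lemma 5.** *For every $\alpha>0$ there is $p_0(\alpha)\in(0,1/320]$, depending only on $\alpha$, such that the following holds when $p\le p_0(\alpha)$. For every closed $T\subseteq T_4$ and every $j$, there is a $j$-local function $\delta_j^T\ge0$ of $x[T]$ with $\mathbb E\delta_j^T\le e^{-\alpha K}$ and*
$$\big|W(I\cup D\cup\{j\}\mid T)\,W(I\mid T)-W(I\cup\{j\}\mid T)\,W(I\cup D\mid T)\big|\le\delta_j^T.\tag{6}$$
*Here $I=I(j)$, and $D$ is any finite set of tiles containing neither $j$ nor a neighbor of $j$. For $T=\emptyset$, the right-hand side may be replaced by $e^{(4-\alpha)K}\,W(I\cup D\mid\emptyset)$.*

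*Proof.* Generate two configurations $x,x'$ with the same seeds on $T$ and independent seeds elsewhere. Put $b_z=1-f_z(x)f_z(x')$ and $b_\Gamma=\prod_{z\in\Gamma}b_z$. The difference in (6), multiplied by $\zeta^{2|I|+|D|+1}$, equals
$$\mathbb E\Big[F_{R_j}(x)\,\big(F_{R_D}(x)-F_{R_D}(x')\big)\prod_{z\in R_I}(1-b_z)\ \Big|\ T\Big].\tag{7}$$

Call $\Gamma\subseteq R_I$ *attached* if each of its connected components contains a check adjacent to $R_j$. The empty set is attached. Let $R(\Gamma)$ consist of the checks of $R_I$ that are neither in nor adjacent to $\Gamma\cup R_j$. Every subset of $R_I$ is uniquely the union of an attached set $\Gamma$ and a subset of $R(\Gamma)$. Therefore
$$\prod_{z\in R_I}(1-b_z)=\sum_{\Gamma\text{ attached}}(-1)^{|\Gamma|}\,b_\Gamma\prod_{z\in R(\Gamma)}(1-b_z).$$
Substitute this into (7).

Suppose that no check of $\Gamma$ is adjacent to $R_D$. Then $F_{R_j}(x)b_\Gamma$ is conditionally independent of the remaining factors. Their product changes sign when $x$ and $x'$ are exchanged, so the term vanishes.

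In any other term, a component of $\Gamma$ joins $R_j$ to $R_D$ in steps of length at most $4$. Hence $|\Gamma|\ge K/5$. To bound such a term, let $R'$ be the set of checks of $R_D$ that are not adjacent to $R_I$. Bound the absolute difference by $F_{R'}(x)+F_{R'}(x')$, and keep only the core checks of $R_j$ and of $R(\Gamma)$. The groups of factors that remain are conditionally independent.

The core of $R_j$ contributes $\zeta$. At most $81|\Gamma|$ core checks of $R_I$ are missing from $R(\Gamma)$, and $(1-2p)^{-81}\le2$. By Lemma 2, the others contribute at most $2^{|\Gamma|}\zeta^{|I|}$ for each of $x$ and $x'$. So the left-hand side of (6) is at most
$$\delta_j^T\cdot\zeta^{-|D|}\,\mathbb E[F_{R'}\mid T],\qquad\text{where}\quad\delta_j^T=2\sum_{\substack{\Gamma\text{ attached}\\|\Gamma|\ge K/5}}4^{|\Gamma|}\,\mathbb E[b_\Gamma\mid T].$$
Since $R'$ contains the cores of $D$, the factor multiplying $\delta_j^T$ is at most $1$.

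Now let $T=\emptyset$. The set $R_I\cup R_D$ is obtained from $R'$ and the cores of $I$ by adding non-core checks of at most $24$ tiles. As $(1-2p)^{480K}\ge e^{-4K}$, Lemma 2 bounds the same factor by $e^{4K}W(I\cup D\mid\emptyset)$.

It remains to bound $\mathbb E\delta_j^T$. We have $\mathbb Eb_z\le2p$, and any $k$ checks include at least $k/25$ pairwise nonadjacent ones. Thus $\mathbb Eb_\Gamma\le(2p)^{|\Gamma|/25}$. An attached set of size $k$ is determined by at most $20K+80k$ membership queries: ask about the checks adjacent to $R_j$, and then about those adjacent to each member found. For $k\ge K/5$ there are therefore at most $2^{180k}$ such sets, and
$$\mathbb E\delta_j^T\le2\sum_{k\ge K/5}\big(2^{182}(2p)^{1/25}\big)^k.$$
This is at most $e^{-\alpha K}$ once $p$ is small in terms of $\alpha$. ∎

From now on, assume that $\alpha\ge14$ and $p\le p_0(\alpha)$. Define the $j$-local ratio
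$$g_j^T=\frac{W(I(j)\cup\{j\}\mid T)}{W(I(j)\mid T)}\in[0,1],$$
and set $g_j^T=W(\{j\}\mid T)$ when the denominator is zero. The products $F_{R_j}$ are conditionally independent given the skeleton, so $g_j^{T_4}=W(\{j\}\mid T_4)$. The constant $g_j^\emptyset$ depends only on the type of $j$, and it is at least $e^{-K}$. We write $\operatorname{avg}_j$ for the average over the four types.

**Corollary 6.** *For every finite hereditary $J$ and closed $T\subseteq T_4$,*
$$\Big|W(J\mid T)-\prod_{j\in J}g_j^T\Big|\le\sum_{j\in J}\sqrt{\delta_j^T}.\tag{8}$$
*Also,*
$$K^2n^2\,\mathsf{cap}\ge K^2U+\log\zeta+\operatorname{avg}_j\log\big(g_j^\emptyset-e^{-2K}\big).\tag{9}$$

*Proof.* Insert the tiles of $J$ in order of type. When $j$ is inserted, the tiles already present form a set $I\cup D$ as in Lemma 5. Both $W(I\cup D\cup\{j\}\mid T)$ and $g_j^T\,W(I\cup D\mid T)$ lie in $[0,W(I\mid T)]$. By (6), they differ by at most
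$$\min\big\{W(I\mid T),\ \delta_j^T/W(I\mid T)\big\}\le\sqrt{\delta_j^T},$$
and they are equal if $W(I\mid T)=0$. Since $g_j^T\le1$, summing these errors gives (8).

Next, insert the tiles of $\mathsf B_L$ in order of type, with $T=\emptyset$. By (5), $W(I\mid\emptyset)\ge e^{-8K}$. So, by the last part of Lemma 5, each interior tile multiplies $W$ by at least $g_j^\emptyset-e^{(12-\alpha)K}$. Each of the $O(L)$ boundary tiles multiplies it by at least $e^{-K}$. Now apply (3) to $Z(\mathsf B_{LK})=\zeta^{L^2}W(\mathsf B_L\mid\emptyset)$. ∎

### C. Summing out the skeleton

The error in (8) is small only on average, whereas a feasible $X$ may favor the exceptional configurations. We deal with this by inflating the factors $g_j^T$ on those configurations.

Group the tiles into *supertiles* of $10\times10$ tiles, and color the supertiles $1,\dots,4$ according to the parities of their coordinates. For $0\le i\le4$, let $T_i$ be the closure of the part of the skeleton that lies in supertiles of color at most $i$. Then $\emptyset=T_0\subseteq\dots\subseteq T_4$.

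The *cell* of a supertile of color $i$ is the closure of its part of the skeleton, with $T_{i-1}$ removed. It lies within distance $n$ of the supertile. The cells of color $i$ partition $T_i\setminus T_{i-1}$, and the union of any one of them with $T_{i-1}$ is closed.

For a cell $P$, let $J(P)$ be the smallest hereditary set containing all tiles within two tile steps of its supertile. Its members are within five steps of the supertile. Hence $|J(P)|\le400$, and distinct cells of one color have disjoint sets $J(P)$. Furthermore, $V_j$ meets $P$ only if $j\in J(P)$.

For $1\le i\le4$, define
$$\eta_0=e^{-2K},\quad\eta_i=\eta_{i-1}^{401},\qquad\theta_4=1,\quad\theta_{i-1}=(2\theta_i/\eta_{i-1})^{400}.$$
We define $j$-local events $\mathcal E_j^i$, determined by $x[T_i]$, by descending induction. Let $\mathcal E_j^4$ be empty, and let $\mathcal E_j^{i-1}$ be the event that
$$(2\theta_i)^{400}\,\mathrm{Prob}(\mathcal E_j^i\mid T_{i-1})+\mathbb E\Big[\sqrt{\delta_j^{T_i}}\ \Big|\ T_{i-1}\Big]+\sqrt{\delta_j^{T_{i-1}}}>\eta_i.\tag{10}$$
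By the inequalities of Markov and Jensen,
$$\mathrm{Prob}(\mathcal E_j^{i-1})\le\eta_i^{-1}\big((2\theta_i)^{400}\,\mathrm{Prob}(\mathcal E_j^i)+2e^{-\alpha K/2}\big).$$
All the numbers $\theta_i$ and $1/\eta_i$ are $e^{O(K)}$, with absolute implied constants. We may therefore fix an absolute $\alpha\ge14$ for which $\mathrm{Prob}(\mathcal E_j^0)<1$. As $T_0=\emptyset$, the event $\mathcal E_j^0$ is then empty. Set $p_0=p_0(\alpha)$.

The inflated factors are
$$G_j^i=g_j^{T_i}+\begin{cases}\theta_i&\text{on }\mathcal E_j^i,\\ \eta_i&\text{otherwise}.\end{cases}$$
They satisfy $\eta_i\le G_j^i\le2\theta_i$. The whole construction is invariant under $20Kn\mathbb Z^2$.

**Lemma 7.** *Let $P$ be a cell of color $i$, and let $J=J(P)$. For every $x[T_{i-1}]$,*
$$\mathbb E\Big[\prod_{j\in J}G_j^i\ \Big|\ T_{i-1}\Big]\le\prod_{j\in J}G_j^{i-1}.\tag{11}$$
*If $j$ lies in $J(P)$ for no cell $P$ of color $i$, then $G_j^i\le G_j^{i-1}$.*

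*Proof.* Suppose first that $\mathcal E_j^{i-1}$ occurs for some $j\in J$. The right-hand side of (11) is then at least $\theta_{i-1}\eta_{i-1}^{400}=(2\theta_i)^{400}$, which bounds the left-hand side.

Otherwise, (10) fails for every $j\in J$. Start from the pointwise bound
$$\prod_{j\in J}G_j^i\le\prod_{j\in J}g_j^{T_i}+2^{400}\eta_i+(2\theta_i)^{400}\sum_{j\in J}\mathbf 1_{\mathcal E_j^i}$$
and take conditional expectations. Apply (8) for $T_i$, then the identity $\mathbb E[W(J\mid T_i)\mid T_{i-1}]=W(J\mid T_{i-1})$, and then (8) for $T_{i-1}$. The left-hand side of (11) is thus at most
$$\prod_{j\in J}g_j^{T_{i-1}}+(2^{400}+400)\eta_i\ \le\ \prod_{j\in J}g_j^{T_{i-1}}+\eta_{i-1}^{400}\ \le\ \prod_{j\in J}G_j^{i-1}.$$
The first of these inequalities uses $K\ge200$.

In the last assertion, $T_i$ and $T_{i-1}$ coincide on $V_j$. So the two ratios $g_j$ are equal, and by (10) the event $\mathcal E_j^i$ implies $\mathcal E_j^{i-1}$. The assertion follows from $\eta_i\le\eta_{i-1}\le\theta_i\le\theta_{i-1}$. ∎

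### D. Proof of Theorem 4

Put $\epsilon_0=p_0/25$. Under condition 1, Lemma 1 supplies a certificate with $U-n^2\,\mathsf{cap}<\epsilon_0$. By Theorem 3, its leak is less than $p_0$, so condition 2 holds. Condition 3 clearly implies condition 1, and (4) implies condition 3. It remains to derive the "moreover" part from condition 2.

*The schedule.* Call the cells and faces *pieces*. The level of a cell is its color, and the level of a face is $5$. Order each piece lexicographically. Let a piece precede every piece of higher level that belongs to the same or a neighboring supertile, and let $\prec'$ be the transitive closure. A chain changes piece at most four times, so $\prec'$ is a schedule of range $N=60Kn$.

*The sampler.* For a cell $P$ of color $i$ and for a face $\Phi_j$, define
$$q'_P=\Big(\prod_{v\in P}q_v\Big)\frac{\prod_{j\in J(P)}G_j^i}{\mathbb E\big[\prod_{j\in J(P)}G_j^i\mid T_{i-1}\big]},\qquad q'_{\Phi_j}=\Big(\prod_{v\in\Phi_j}q_v\Big)\frac{F_{R_j}/\zeta+\eta_4}{G_j^4}.$$
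Each is a conditional distribution on its piece, because each denominator is the conditional mean of its numerator. The conditioning sites have lower level and lie within distance $7Kn$ of the supertile. Hence they precede the piece.

By (11), on legal configurations we have
$$-\log q'_P\le-\sum_{v\in P}\log q_v+\sum_{j\in J(P)}\log\frac{G_j^{i-1}}{G_j^i},\tag{12}$$
$$-\log q'_{\Phi_j}\le-\sum_{v\in\Phi_j}\log q_v-\log F_{R_j}+\log(\zeta G_j^4).\tag{13}$$

*The value.* Let $X$ be feasible for $\prec'$, and write $\mathbb E_X$ for expectation under its law. The pieces of the $36$ supertiles in $\mathsf B_N$ contain exactly one site from each class modulo $N$. Every term that we use is supported well inside the patch $[-N,2N)^2$, and so is its shift by $N\mathbb Z^2$ to the representative in $\mathsf B_N$. By feasibility, these shifts change neither entropies nor expectations.

By the chain rule and the cross-entropy bound, $N^2$ times the objective is at most the sum of $\mathbb E_X(-\log q')$ over these pieces. Apply (12) and (13). For each $i$, the sets $J(P)$ cover each class of tiles modulo $60$ at most once. By Lemma 7, the terms $\log(G_j^{i-1}/G_j^i)$ of the missing classes are nonnegative, so we may add them. The sum over $i$ then telescopes, leaving
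$$\sum_{z\in\mathsf B_{60K}}\mathbb E_X\big(\kappa^{nz}-\log f_z\big)+\sum_{j\in\mathsf B_{60}}\log(\zeta G_j^0).$$
By (2), $\kappa^{nz}-\log f_z=U-\partial^{nz}$. The means of the coboundaries cancel over a full period. Dividing by $3600$ gives
$$K^2n^2\beta(\prec')\le K^2U+\log\zeta+\operatorname{avg}_j\log\big(g_j^\emptyset+e^{-2K}\big).$$
Subtract (9) and use $g_j^\emptyset\ge e^{-K}$. We obtain
$$K^2n^2\big(\beta(\prec')-\mathsf{cap}\big)\le\log\frac{1+e^{-K}}{1-e^{-K}}\le3e^{-K},$$
which proves the upper bound in (4). The lower bound follows from Lemma 1 and Theorem 3.

*The number of variables.* A forbidden pattern that meets a face lies inside its tile. The skeleton sites of that tile precede the face, and the face precedes no site outside itself. So the terms of $\Phi_j$ in (1) sum to at most $\mathbb E_X\log w_j$, where $w_j$ counts the legal fillings of $\Phi_j$ given the skeleton. Equality holds when the faces are filled independently and uniformly. Such filling preserves feasibility, since the patch is a union of tiles.

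We may therefore optimize over the law of the skeleton alone, supported on configurations that have a legal completion. The face terms become linear. The patch has $180^2$ tiles, each with at most $12Kn^2$ skeleton sites, which gives the stated count. ∎

## VI. Sharpness and examples

### A. Neither rate can be improved

Call a stationary measure on the legal configurations on $\mathbb Z^2$ *maxentropic* if its entropy per site is $\mathsf{cap}$.

**Lemma 8.** *Put $\tau_N=5N\sqrt{\beta_N-\mathsf{cap}}$. Any two maxentropic measures are within total variation distance $2\tau_N$ on $\mathsf B_{4N}$. Under any such measure, events determined by two sites at distance $3N$ have covariance at most $3\tau_N$ in absolute value.*

*Proof.* Take a certificate of range $n\le N$ and value $U$. A maxentropic measure is feasible, so its mean cost is at most $U$. Its relative entropy per site with respect to the sampler is therefore at most $U/n^2-\mathsf{cap}$.

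Choose a multiple $d$ of $n$ with $6N\le d\le7N$. The windows $dz+\mathsf B_{4N}$ are independent and identically distributed under the sampler. By superadditivity, the relative entropy on one window is at most $49N^2(U/n^2-\mathsf{cap})$. By Pinsker's inequality, the total variation distance there is at most $5N\sqrt{U/n^2-\mathsf{cap}}$. Sites at distance $3N$ are independent under the sampler. Both claims follow on letting $U/n^2$ tend to $\beta_N$. ∎

Thus the conditions of Theorem 4 force the maxentropic measure to be unique.

**Running Example I:** There are two maxentropic measures, so
$$\epsilon_0/N^2\le\beta_N-\mathsf{cap}\le(\log2)/N^2$$
for all $N$. The threshold in Theorem 4 is therefore optimal up to the value of $\epsilon_0$.

The exponential rate is optimal too. Forbid only horizontally adjacent 1's. This constraint satisfies the conditions of Theorem 4, by Theorem 9 below. Independent maxentropic Markov rows have covariances of order $\varphi^{-2d}$ at distance $d$, where $\varphi$ is the golden ratio. Lemma 8 then gives $\beta_N-\mathsf{cap}\ge e^{-O(N)}$.

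**Running Example II:** Convergence is exponential whenever at most a fraction $p_0$ of the $3m\times3m$ arrays are illegal. No mixing is needed. For instance, take a large alphabet with one special symbol that may be adjacent only to itself. A boundary made of that symbol determines the entire interior.

### B. Mixing constraints

A *blank* is a symbol that occurs in no forbidden pattern. Suppose that there is one. For a finite index set $D$, a site $v\in D$, and a legal configuration $y$ on the complement of $D$, let $\pi_v(\cdot\mid D,y)$ be the law at $v$ of a uniform legal completion of $y$.

The constraint has *strong spatial mixing* if there are $C,\gamma>0$ such that, in total variation,
$$\|\pi_v(\cdot\mid D,y)-\pi_v(\cdot\mid D,y')\|\le Ce^{-\gamma w}\tag{14}$$
whenever $y$ and $y'$ agree within distance $w$ of $v$. Examples are the hard-square constraint [19], and the hard-hexagon and read/write isolated memory constraints [10].

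Let $\mu(r,s,t)$ be the value of the simplest program of [1]. It maximizes, over stationary random legal $r\times s$ arrays, the entropy of entry $(r-1,t)$ given the lexicographically earlier entries. In [1], convergence is proved by letting $r$ grow along with $s$.

**Theorem 9.** *Suppose that $\mathbb S$ has a blank and strong spatial mixing. Then it satisfies the conditions of Theorem 4, and there are $C',\gamma'>0$ such that*
$$\mu(r,s,t)-\mathsf{cap}\le C'e^{-\gamma'\min(t,\,s-t)}\quad\text{for all }r\ge m.\tag{15}$$
*Inequality (15) also holds for the 2-D $(0,k)$-RLL constraint, for every $k\ge1$, with $m=k+1$.*

## Appendix

We prove Theorem 9. Implied constants may depend on the constraint. Fix $w\ge m$, and let $<$ be one of the following two total orders.

- The lexicographic order. In this case put $n=1$.
- The order obtained by coloring the $w\times w$ squares of a grid with four colors according to parity, and sorting sites by color and then lexicographically. In this case put $n=4w$.

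Let $D_w(v)$ be the set of sites $u\ge v$ within distance $w$ of $v$. For a legal $x$, define
$$\phi_v(x)=-\log\pi_v(x_v\mid D_w(v),y),$$
where $y$ agrees with $x$ on the earlier sites within distance $w$ of $v$ and is blank elsewhere.

Consider the uniform distribution on the legal configurations of a large square, with blanks outside it. Let $\psi_v(x)$ be minus the logarithm of the conditional probability of $x_v$ given all earlier sites. The probabilities in $\phi_v$ and $\psi_v$ are both at least $|\Sigma|^{-(2m-1)^2}$. Indeed, any completion stays legal if we place $x_v$ at $v$ and blank the other free sites within distance $m-1$ of $v$. Conditioning on the sites at distance more than $w$ from $v$ and using (14), we get
$$\psi_v=\phi_v+O(e^{-\gamma w})$$
whenever $v$ is more than $w$ away from the boundary of the square.

Apply the chain rule to the all-blank configuration $o$, and let the square grow. This gives the formula of Gamarnik and Katz [6]:
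$$n^{-2}\sum_{v\in\mathsf B_n}\phi_v(o)=\mathsf{cap}+O(e^{-\gamma w}).\tag{16}$$

Next, let $x$ and $x'$ be legal, have finitely many non-blank symbols, and differ only at $u$. They are equally likely in a large square, so $\sum_v(\psi_v(x)-\psi_v(x'))=0$. If $v$ is at distance $d+1>w$ from $u$, its term is $O(e^{-\gamma d})$ by (14), and $\phi_v(x)=\phi_v(x')$. Therefore
$$\sum_v\big(\phi_v(x)-\phi_v(x')\big)=O(w^2e^{-\gamma w}).\tag{17}$$

Obtain $x^{u+}$ from $x$ by blanking the sites lexicographically after $u$, and obtain $x^{u-}$ by blanking $u$ as well. Put $\Delta_{v,u}(x)=\phi_v(x^{u+})-\phi_v(x^{u-})$. Then $\phi_v(x)-\phi_v(o)=\sum_u\Delta_{v,u}(x)$.

Suppose that a patch contains all the sites on which $\Delta_{v,u}$ depends, whenever $u$ or $v$ lies in $\mathsf B_n$. Let $X$ be a random legal configuration on that patch whose marginals are invariant under $n\mathbb Z^2$, and extend it by blanks. Shifting each term and using (17) gives
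$$\sum_{v\in\mathsf B_n}\sum_u\mathbb E_X\Delta_{v,u}=\sum_{u\in\mathsf B_n}\mathbb E_X\sum_v\Delta_{v,u}=O(n^2w^2e^{-\gamma w}).$$
Together with (16), this yields
$$n^{-2}\sum_{v\in\mathsf B_n}\mathbb E_X\phi_v=\mathsf{cap}+O(w^2e^{-\gamma w}).\tag{18}$$

For the second order, the pairs $u<v$ at distance at most $w$ generate a schedule of range $4w$. Its patch is large enough for (18). The left-hand side of (18) is a cross-entropy, so it bounds the objective in (1). This proves condition 3 of Theorem 4.

For the lexicographic order, $\phi_v$ depends only on the $m$ rows ending with the row of $v$. Hence a nonzero $\Delta_{v,u}$ depends only on the $m$ rows ending with the row of $u$, and on the columns within $2w$ of $u$. An $m\times(4w+1)$ patch therefore suffices for (18), and (15) follows.

Finally, consider the $(0,k)$-RLL constraint. It forbids horizontal and vertical runs of $k+1$ zeros, and $1$ is a blank. The proof of (15) used (14) only for the lexicographic order, with $D\subseteq D_w(v)$ and blanks on $D_w(v)\setminus D$. We verify this case by disagreement percolation [20].

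Call the sites $u\ge v$ outside $D_w(v)$ *active*, and call those of $D_w(v)\setminus D$ *inactive*. Build the two completions together. As long as some unassigned site of $D$ is a nearest neighbor of an active site, toss a fair coin for it. On tails, give it the value $1$ in both completions and call it inactive. On heads, call it active and draw its two values so that each has the correct conditional law overall. This is possible because the conditional probability of $0$ never exceeds $1/2$.

When the process stops, consider a segment of $k+1$ sites that contains an unassigned site. It meets $\{u:u\ge v\}$ in a connected set. So either it contains an inactive site, or it consists of unassigned sites and of earlier sites on which $y$ and $y'$ agree. The unassigned sites can therefore be completed identically.

Thus the completions differ at $v$ only if a path of heads joins $v$ to distance $w$. The critical probability of site percolation on $\mathbb Z^2$ exceeds $1/2$ [21], and below the critical probability such paths are exponentially unlikely in $w$ [22]. This proves the required case of (14). ∎
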